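\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\td}{\widetilde\Delta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ess}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

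\begin{document}

\title[Recurrence and Compactness]{Recurrence and Compactness in Localized Reproducing Kernel Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometries on which decay of the reproducing kernel is enough for the Berezin transform to detect compactness of Toeplitz operators with bounded symbols. No analyticity and no group action are assumed. Over $\R^d$ the criterion holds for all kernels bounded by a multiple of $(1+|z-w|)^{-\beta}$ exactly when $d\le 2$ and $\beta>d$. Over a space of bounded geometry it holds for all well localized kernels exactly when the random walk is recurrent at infinity, and the optimal bound for the essential norm is the inverse square root of a Green function. We also show that neither translations nor analyticity suffice on their own. The criterion fails for a M\"obius invariant space on the disc and for Weyl invariant spaces on $\C^n$, $n\ge2$. It also fails, for an indicator function, on the unweighted Bergman space of a bounded planar domain.
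\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\HH$ be a separable reproducing kernel Hilbert space of measurable functions on a $\sigma$-finite measure space $(\Om,\la)$, with the norm of $L^2(\Om,\la)$. We write $K(z,w)=K_w(z)$ for its kernel, $k_z=K_z/\norm{K_z}$ for the normalized kernel, and $P$ for the orthogonal projection onto $\HH$. The Toeplitz operator and the Berezin transform of $f\in L^\infty(\Om)$ are
$$T_f=PM_fP,\qquad \tilde f(z)=\ip{T_fk_z}{k_z}=\int_\Om f\,|k_z|^2\,d\la .$$
Axler and Zheng \cite{AZ} proved that on the Bergman space of the disc $T_f$ is compact if and only if $\tilde f$ vanishes at the boundary. Their theorem, which also covers finite sums of finite products, was carried over to irreducible bounded symmetric domains and the Fock space in \cite{E}. It was extended to the full Toeplitz algebras of the ball, the Fock space and strongly pseudoconvex domains in \cite{Sua,BI,WX}.

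The work of Xia and Zheng \cite{XZ} and of Isralowitz, Mitkovski and Wick \cite{IMW} brought out the role of localization in such results. The proof in \cite{IMW} has two steps. First, decay of the kernel reduces compactness of $T$ to the vanishing of $\ip{Tk_z}{k_w}$ for $w$ within a fixed distance of $z$. This step extends to abstract frames \cite{BM}. Second, ``translation'' operators and analyticity are used to recover these entries from the diagonal. In \cite[Section 4]{IMW} the authors ask what part the translation operators really play in the principle that a vanishing Berezin transform implies compactness.

The purpose of this paper is to find out when the principle survives for Toeplitz operators once translations and analyticity are both removed. The answer is governed by recurrence of the underlying space. Except in Theorem \ref{main-planar}, we use the normalization
\begin{equation}\label{diag}
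0<\inf_{z\in\Om}K(z,z)\le\sup_{z\in\Om}K(z,z)<\infty .
\end{equation}
The Fock space takes this form after multiplication by $e^{-|z|^2/2}$. The Bergman space of the disc does so after multiplication by $1-|z|^2$, with $\la$ the invariant measure.

\begin{definition}
We say that $\HH$ has the \emph{Axler--Zheng property} if, for every $f\in L^\infty(\Om)$, the operator $T_f$ is compact exactly when $\tilde f(z)\to0$ as $z\to\infty$. With $\norm{\cdot}_\ess$ denoting the essential norm, we put
$$\omega_\HH(\ep)=\sup\Big\{\norm{T_f}_\ess:\ \norm f_\infty\le1,\ \limsup_{z\to\infty}|\tilde f(z)|\le\ep\Big\},\qquad 0<\ep\le1 .$$
\end{definition}

Our first result concerns spaces $\HH\subset L^2(\R^d)$ with
\begin{equation}\label{decay}
|K(z,w)|\le \frac{C}{(1+|z-w|)^{\beta}} .
\end{equation}
For $\beta>d$ this is the localization condition of \cite{XZ}, imposed only on the identity operator.

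\begin{thm}\label{main-Euclid}
Let $d\ge1$ and $\beta>0$. All spaces $\HH\subset L^2(\R^d)$ satisfying \eqref{diag} and \eqref{decay} have the Axler--Zheng property if and only if $d\le2$ and $\beta>d$. If $d=2$ and $\beta>2$, then each such space satisfies
$$\omega_\HH(\ep)\le \frac{C}{\sqrt{\log(2/\ep)}},$$
and this rate is best possible.
\end{thm}

For example, let $g$ be any nonzero Schwartz function on $\R$, and let $V_g$ be the short-time Fourier transform with window $g$. Applied to the range of $V_g$, the theorem says that the time-frequency localization operator with bounded symbol $f$ is compact if and only if $f*|V_gg|^2$ vanishes at infinity. The Tauberian theorems of \cite{We,LS} give this when $V_gg$ has no zeros, while here the zero set is arbitrary.

The general theorem requires some notation. Let $X$ be an infinite connected graph with degrees at most $\nu$. Let $\rho$ be its distance and $N(j)$ the largest cardinality of a closed ball of radius $j$. We say that $\Om$ is \emph{modeled on} $X$ if $\la$ is nonatomic and $\Om$ is partitioned into cells $F_x$, $x\in X$, whose measures are bounded above and away from zero. We set $\rho(z,w)=\rho(x,y)$ for $z\in F_x$ and $w\in F_y$, and $z\to\infty$ means that $z$ leaves every finite union of cells. Thus $\R^d$ is modeled on $\Z^d$, and a noncompact manifold of bounded geometry, such as the ball with its Bergman metric, is modeled on a net. Let
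$$Lu(x)=\sum_{y\sim x}\big(u(x)-u(y)\big),\qquad G_\ep(x,y)=\ip{(\ep+L)^{-1}\delta_y}{\delta_x}_{\ell^2(X)}$$
be the Laplacian and the Green function of $X$, and put
$$G(\ep)=\liminf_{x\to\infty}G_\ep(x,x).$$

\begin{definition}
The graph $X$ is \emph{recurrent at infinity} if $G(\ep)\to\infty$ as $\ep\to0$. A space $\HH\subset L^2(\Om)$ is \emph{well localized} if it satisfies \eqref{diag} and
\begin{equation}\label{well}
|K(z,w)|\le\kappa(\rho(z,w)),\qquad\text{where}\quad \sum_{j\ge0}(1+j)^{1/2}N(j)\kappa(j)<\infty .
\end{equation}
It has \emph{range one} if it satisfies \eqref{diag} and $K(z,w)=0$ whenever $\rho(z,w)>1$.
\end{definition}

The following is our main result.

\begin{thm}\label{main}
Let $\Om$ be modeled on $X$.
\begin{itemize}
\item[(a)] For every well localized space $\HH\subset L^2(\Om)$ there is $C$ such that $\omega_\HH(\ep)\le C\,G(\ep)^{-1/2}$ for $0<\ep\le1$.
\item[(b)] There are a space $\HH\subset L^2(\Om)$ of range one and $c>0$ such that $\omega_\HH(\ep)\ge c\,G(\ep)^{-1/2}$ for $0<\ep\le1$.
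\item[(c)] All well localized spaces $\HH\subset L^2(\Om)$ have the Axler--Zheng property if and only if $X$ is recurrent at infinity. Otherwise the property fails already for a space of range one.
\end{itemize}
\end{thm}

On a vertex transitive graph, recurrence at infinity is ordinary recurrence of the simple random walk. For $X=\Z^d$ we have
\begin{equation}\label{Zd}
G(\ep)=\int_{[-\pi,\pi]^d}\frac{(2\pi)^{-d}\,d\xi}{\ep+\sum_j(2-2\cos\xi_j)}\approx
\begin{cases}\ep^{-1/2},&d=1,\\ \log(2/\ep),&d=2,\\ 1,&d\ge3.\end{cases}
\end{equation}

So in the recurrent case translations and analyticity are both unnecessary. Our remaining results show that neither is sufficient in general. Let $\Om$ be $\D$ with its M\"obius group and invariant measure, or $\C^n$ with its translation group and Lebesgue measure. We say that $\HH$ \emph{has translation operators} if for each group element $\gamma$ there is a unimodular function $\theta_\gamma$ such that $h\mapsto\theta_\gamma\cdot(h\circ\gamma)$ maps $\HH$ onto itself.

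\begin{thm}\label{main-invariant}
Let $\Om=\D$, or let $\Om=\C^n$ with $n\ge2$. There are a space $\HH\subset L^2(\Om)$ with translation operators and real analytic kernel, and a symbol $f\in L^\infty(\Om)$, such that $\tilde f\equiv0$ and $T_f$ is not compact. On $\D$, the quantity $|\ip{k_z}{k_w}|$ is at most twice its Bergman space counterpart. On $\C^n$ it has Gaussian decay.
\end{thm}

\begin{thm}\label{main-planar}
There are a domain $\Om\subset\D$, obtained by removing a locally finite family of disjoint closed discs, and a set $S\subset\Om$ with the following property. On the unweighted Bergman space $A^2(\Om)$, the Toeplitz operator with symbol $f=1_S$ is not compact, although
$$\norm{T_fk_z}^2\le\tilde f(z)\to0\qquad\text{as } z\to\partial\Om .$$
\end{thm}

The closest earlier result is due to Fulsche and Hagger \cite{FH}. Using Weyl operators and spectral synthesis, they established the Axler--Zheng property for the true polyanalytic Fock spaces over $\C$, where the Berezin transform of general operators is not injective. Theorem \ref{main-Euclid} contains this result. Harmonic Bergman spaces were studied in \cite{CN}, and positive Toeplitz operators for localized frames in \cite{GM}. Li and Wang \cite{LW} recently gave a proof without translations for Bergman spaces with one-sided doubling radial weights, and showed that the criterion can fail there for products. Looi \cite{Lo} showed that it fails on the ball for integrable symbols. Theorem \ref{main-planar} differs from these two examples in that it concerns a single bounded symbol, which is moreover nonnegative.

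Several of our arguments have models elsewhere. The cutoff argument in Proposition \ref{Hardy} follows the pattern of the two-dimensional Liouville theorem in \cite{BCN}, whose failure in higher dimensions is shown in \cite{Ba}. The quadratic form that appears there is the variance of a linear statistic of a determinantal process, as in the rigidity argument of \cite{GP}. The example on $\C^n$ adapts L.~Schwartz's counterexample to spectral synthesis \cite[Section 7.3]{Ru}. The domain in Theorem \ref{main-planar} is suggested by the perforated domains of \cite{CM}.

Section \ref{Recurrent} contains the positive parts of Theorems \ref{main-Euclid} and \ref{main}, and Section \ref{Transient} the converses. Theorems \ref{main-invariant} and \ref{main-planar} are proved in Sections \ref{Invariant} and \ref{Planar}. Section \ref{Remarks} discusses the limits of these results.

\section{Recurrent Case}\label{Recurrent}

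We write $a\lesssim b$ if $a\le Cb$ with an inessential constant $C$, and $a\approx b$ if also $b\lesssim a$. In this section $\Om$ is either $\R^d$ with the Euclidean distance or a space modeled on a graph, and $D(z,r)$ is the corresponding closed ball. Under \eqref{diag} and either \eqref{decay} or \eqref{well}, we have $\ip{k_z}{K_w}\to0$ as $z\to\infty$ for each $w$. Hence $k_z\to0$ weakly, and compactness of $T_f$ implies that $\tilde f\to0$. Only the converse is at issue.

For a real function $\chi$ on $\Om$, define
$$\EE(\chi)=\frac12\iint\big(\chi(z)-\chi(w)\big)^2|K(z,w)|^2\,d\la(z)\,d\la(w).$$
The next inequality takes the place of both translations and analyticity. It uses no decay of the kernel.

\begin{prop}\label{Hardy}
Let $\norm f_\infty\le1$, and let $\chi$ be a bounded real function with $\int\chi(z)^2K(z,z)\,d\la(z)<\infty$. Then
$$\int_\Om\chi(z)^2\norm{T_fK_z}^2d\la(z)\le2\int_\Om\chi(z)^2|\tilde f(z)|K(z,z)\,d\la(z)+6\,\EE(\chi).$$
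\end{prop}

\begin{proof}
Put $u=\chi f$. The operators $M_uP$ and $PM_u$ are Hilbert--Schmidt, with kernels $u(z)K(z,w)$ and $K(z,w)u(w)$. Therefore
$$\norm{T_u}_\HS^2=\ip{M_uP}{PM_u}_\HS=\iint\chi(z)\chi(w)\re\big(f(z)\overline{f(w)}\big)|K(z,w)|^2\,d\la\,d\la .$$
Since $\tilde f(z)K(z,z)=\int f(w)|K(z,w)|^2d\la(w)$, symmetrization gives
$$\re\int\chi^2\,\overline f\,\tilde f\,K(z,z)\,d\la=\iint\frac{\chi(z)^2+\chi(w)^2}{2}\re\big(f(z)\overline{f(w)}\big)|K(z,w)|^2\,d\la\,d\la .$$
All these integrals converge absolutely. Subtracting, we obtain
\begin{equation}\label{HSbound}
\norm{T_u}_\HS^2\le\int\chi^2|\tilde f|\,K(z,z)\,d\la+\EE(\chi).
\end{equation}
Next, as operators on $L^2(\Om)$,
$$T_fM_\chi=T_u+PM_f(PM_\chi-M_\chi P),\qquad \norm{PM_\chi-M_\chi P}_\HS^2=2\EE(\chi).$$
Hence $\norm{T_fM_\chi}_\HS^2\le2\norm{T_u}_\HS^2+4\EE(\chi)$. The kernel of $T_fM_\chi$ is $(T_fK_w)(z)\chi(w)$, so $\norm{T_fM_\chi}_\HS^2$ is the integral to be estimated, and \eqref{HSbound} finishes the proof.
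\end{proof}

We next need a form of the reproducing kernel thesis, in the spirit of \cite{MW,IMW}, whose constant does not grow with the radius. Put
$$\tau_0=\sup_z\int_\Om|K(z,w)|\,d\la(w),\qquad \tau(r)=\sup_z\int_{D(z,r)^c}|K(z,w)|\,d\la(w).$$

\begin{lm}\label{RKT}
Assume \eqref{diag} and $\tau_0<\infty$. If $\norm f_\infty\le1$ and $r>0$, then
$$\norm{T_f}_\ess\le\limsup_{z\to\infty}\Big(\int_{D(z,r)}\norm{T_fK_w}^2d\la(w)\Big)^{1/2}+2\tau_0\,\tau(r/2).$$
\end{lm}

\begin{proof}
The kernel of $T_f^*$ is $t(z,w)=\overline{(T_fK_z)(w)}$, and
$$|t(z,w)|\le\int|K(z,v)|\,|K(v,w)|\,d\la(v).$$
If $w\notin D(z,r)$, then every $v$ is at distance more than $r/2$ from $z$ or from $w$. By Schur's test, the part of $t$ with $w\notin D(z,r)$ defines an operator of norm at most $2\tau_0\tau(r/2)$.

Let $Q$ be the operator defined by the rest of $t$. By Cauchy--Schwarz, $|Qh(z)|^2\le\norm{T_fK_z}^2\int_{D(z,r)}|h|^2d\la$, and so
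$$\norm{Qh}^2\le\int_\Om|h(w)|^2\int_{D(w,r)}\norm{T_fK_z}^2d\la(z)\,d\la(w).$$
If $E$ is a ball, then $\norm{QM_{1_E}}_\HS^2\le\int_EK(w,w)\,d\la(w)<\infty$, so that $\norm Q_\ess\le\norm{QM_{1_{E^c}}}$. The lemma follows on letting $E$ exhaust $\Om$.
\end{proof}

It remains to choose the cutoff. We record that, for $0<\ep\le1$,
\begin{equation}\label{Green}
\frac1{\nu+1}\le G_\ep(x,x)\le\frac1\ep,\qquad G_{\ep/2}(x,x)\le2G_\ep(x,x),
\end{equation}
and that $G_\ep(x,x)$ decreases in $\ep$. The first inequality follows from $1\le G_\ep(x,x)\ip{(\ep+L)\delta_x}{\delta_x}$, and the other assertions from the spectral theorem.

\begin{proof}[Proof of Theorem \ref{main}(a)]
We regard functions on $X$ as functions on $\Om$ that are constant on cells. Let $\chi\in\ell^2(X)$ be real, and join each pair of vertices at distance $j$ by a geodesic. A given edge is used by at most $N(j)^2$ ordered pairs. Cauchy--Schwarz along these geodesics and \eqref{well} therefore give
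\begin{equation}\label{compare}
\EE(\chi)\lesssim\sum_{j\ge1}\kappa(j)^2\sum_{\rho(x,y)=j}\big(\chi(x)-\chi(y)\big)^2\le\sum_{j\ge1}jN(j)^2\kappa(j)^2\ip{L\chi}{\chi}\lesssim\ip{L\chi}{\chi}.
\end{equation}
Condition \eqref{well} also gives $\tau_0<\infty$ and $\tau(r)\lesssim(1+r)^{-1/2}$.

Let $\norm f_\infty\le1$ and $\limsup|\tilde f|\le\ep$. Put $r=G(\ep)/8$ and $\chi_x=G_\ep(\cdot,x)/G_\ep(x,x)$. Then $\chi_x(x)=1$, and for all but finitely many $x$,
\begin{equation}\label{energy}
\ip{L\chi_x}{\chi_x}+\ep\norm{\chi_x}_{\ell^2}^2=\frac1{G_\ep(x,x)}\le\frac2{G(\ep)} .
\end{equation}
For such $x$ and $\rho(x,y)\le r$, we get $|1-\chi_x(y)|^2\le r\ip{L\chi_x}{\chi_x}\le1/4$. Thus $\chi_x\ge1/2$ on $D(z,r)$ when $z\in F_x$.

Choose a finite set $E\subset X$ such that $|\tilde f|\le2\ep$ outside the corresponding cells. By Proposition \ref{Hardy}, \eqref{compare} and \eqref{energy},
$$\int_{D(z,r)}\norm{T_fK_w}^2d\la(w)\lesssim\frac1{G(\ep)}+\sum_{y\in E}\chi_x(y)^2,\qquad z\in F_x .$$
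The last sum tends to zero as $x\to\infty$, by \eqref{Green} and the fact that $G_\ep(y,\cdot)\in\ell^2(X)$. Since $\tau(r/2)\lesssim G(\ep)^{-1/2}$, Lemma \ref{RKT} yields $\norm{T_f}_\ess\lesssim G(\ep)^{-1/2}$.
\end{proof}

In Euclidean space explicit cutoffs allow slower decay.

\begin{prop}\label{Euclid}
Let $\HH\subset L^2(\R^d)$ satisfy \eqref{diag} and \eqref{decay}, with $d\le2$ and $\beta>d$. Then $\HH$ has the Axler--Zheng property. If $d=2$, then $\omega_\HH(\ep)\lesssim(\log(2/\ep))^{-1/2}$.
\end{prop}

\begin{proof}
Here $\tau_0<\infty$, $\tau(r)\lesssim r^{d-\beta}$, and
\begin{equation}\label{Eeuclid}
\EE(\chi)\lesssim\int_{\R^d}\frac{\norm{\chi(\cdot+v)-\chi}_2^2}{(1+|v|)^{2\beta}}\,dv .
\end{equation}
Let $\norm f_\infty\le1$, $\limsup|\tilde f|\le\ep$ and $r\ge2$.

If $d=2$, take
$$\chi(w)=\min\Big\{1,\ \frac{1}{\log r}\log^+\frac{r^2}{|w-z|}\Big\}.$$
This function equals $1$ on $D(z,r)$ and vanishes off $D(z,r^2)$. Moreover,
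$$\norm{\chi(\cdot+v)-\chi}_2^2\le|v|^2\norm{\nabla\chi}_2^2=\frac{2\pi|v|^2}{\log r}.$$
As $\beta>2$, we get $\EE(\chi)\lesssim1/\log r$. Proposition \ref{Hardy} and Lemma \ref{RKT} now give
$$\norm{T_f}_\ess\lesssim\Big(\ep r^4+\frac1{\log r}\Big)^{1/2}+r^{2-\beta},$$
and we choose $r=2\ep^{-1/8}$.

If $d=1$, fix $0<\alpha<\min\{1,2\beta-2\}$ and take $\chi(w)=\min\{1,(2-|w-z|/r)_+\}$. Then
$$\norm{\chi(\cdot+v)-\chi}_2^2\lesssim\min\{v^2/r,r\}\le|v|^{1+\alpha}r^{-\alpha},$$
so $\EE(\chi)\lesssim r^{-\alpha}$ and $\norm{T_f}_\ess\lesssim(\ep r+r^{-\alpha})^{1/2}+r^{1-\beta}$. If $\tilde f\to0$, we may let $\ep\to0$ and then $r\to\infty$.
\end{proof}

Under the hypotheses of Theorem \ref{main}(a) or Proposition \ref{Euclid}, the operator $PM_fP$ is bounded on $L^1$ and on $L^\infty$. By Krasnosel'skii's theorem \cite{Kr}, an operator that is compact on $L^{p_0}$, $p_0<\infty$, and bounded on $L^{p_1}$ is compact on $L^p$ for $p$ strictly between $p_0$ and $p_1$. Our compactness criteria therefore hold on $PL^p(\Om)$ for all $1<p<\infty$.

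\section{Transient Case}\label{Transient}

We construct our spaces from frames. Let $\Om$ be modeled on $X$, and let $\{v_{x,i}:x\in X,\ i\in I\}$ be a Parseval frame in some Hilbert space, with $I$ finite and $\norm{v_{x,i}}\approx1$. Split each $F_x$ into sets $F_{x,i}$ of equal measure, and put
$$Vh(z)=\la(F_{x,i})^{-1/2}\ip{h}{v_{x,i}},\qquad z\in F_{x,i}.$$
Then $V$ is an isometry onto a space $\HH\subset L^2(\Om)$, whose kernel at $z\in F_{x,i}$ is $K_z=\la(F_{x,i})^{-1/2}Vv_{x,i}$. In particular \eqref{diag} holds, and $|K|\approx|\ip{v_{x,i}}{v_{y,j}}|$ on $F_{x,i}\times F_{y,j}$. If $f$ equals $f_{x,i}$ on $F_{x,i}$, then
\begin{equation}\label{frame}
T:=V^*T_fV=\sum_{x,i}f_{x,i}\,v_{x,i}\otimes v_{x,i},\qquad \tilde f=\frac{\ip{Tv_{x,i}}{v_{x,i}}}{\norm{v_{x,i}}^2}\quad\text{on }F_{x,i},
\end{equation}
where $v\otimes v=\ip{\cdot}{v}v$.

The next proposition realizes a discrete Schr\"odinger operator as a Berezin transform. In this realization the Toeplitz operator plays the part of the gradient.

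\begin{prop}\label{realize}
Let $Y$ be a graph with the same vertices as $X$ and with degrees at most $m$. Give its edges weights $c_{xy}\in(0,1]$, and put $c_{xy}=0$ for nonadjacent pairs. Let $q:X\to[0,m+1]$ and
$$\LL u(x)=\sum_yc_{xy}\big(u(x)-u(y)\big)+q(x)u(x).$$
Then there is a space $\HH\subset L^2(\Om)$ satisfying \eqref{diag} such that:
\begin{itemize}
\item[(1)] $|K(z,w)|\lesssim c_{xy}^{1/4}$ for $z\in F_x$, $w\in F_y$ and $x\ne y$;
\item[(2)] for each bounded real $u$ on $X$ there is a symbol $f$ with $\norm f_\infty=\norm u_\infty$,
$$|\tilde f|\le|\LL u(x)|\ \text{ on }F_x,\qquad \norm{T_f}_\ess\ge\frac{1}{2\sqrt{m+1}}\limsup_{x\to\infty}\sqrt{q(x)}\,|u(x)| .$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\gamma=1/(4m+4)$, and let $J$ be the disjoint union of the vertices and the edges of $Y$. We define two arrays $a,b$ on $J\times X$. For a vertex $e=x$, let $a(e,x)=\sqrt{\gamma q(x)}$ and $b(e,x)=1$. For an edge $e$ with ends $x,y$, taken in some fixed order, let
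$$a(e,x)=-a(e,y)=b(e,y)=\sqrt{\gamma c_{xy}},\qquad b(e,x)=1-\sqrt{\gamma c_{xy}} .$$
All other entries are zero. Then
$$|a|\le b,\qquad \sum_xb(e,x)=1,\qquad 1\le B(x):=\sum_eb(e,x)\le m+1 .$$
If $Au(e)=\sum_xa(e,x)u(x)$, then $\sum_ea(e,x)Au(e)=\gamma\LL u(x)$.

Let $M=2m+2$ and $\zeta=e^{2\pi i/M}$. For each $x$ there are at most $M$ pairs $(e,s)\in J\times\{\pm1\}$ with $b(e,x)>0$. Label them by distinct numbers $n_x(e,s)\in\{1,\dots,M\}$. For $t=\pm1$ and $1\le l\le M$, define a vector in $\ell^2(J\times\{\pm1\})$ by summing over these pairs:
$$v_{x,t,l}=\frac1{\sqrt{2M}}\sum_{e,s}\big(b(e,x)+ts\,a(e,x)\big)^{1/2}\zeta^{\,l\,n_x(e,s)}\,\delta_{e,s}.$$
Then $\norm{v_{x,t,l}}^2=B(x)/M$. By orthogonality of characters, $\sum_lv_{x,t,l}\otimes v_{x,t,l}$ is the diagonal operator with entries $\frac12(b(e,x)+ts\,a(e,x))$. Summing over $t$ and $x$ gives the identity, so these vectors form a Parseval frame. Let $\HH$ be the associated space.

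Vectors attached to distinct vertices $x,y$ overlap only in the two coordinates that belong to an edge $e$ joining them. Their inner product is thus bounded by a constant times $(b(e,x)b(e,y))^{1/2}\le c_{xy}^{1/4}$. This proves (1).

Given $u$, take $f_{x,t,l}=t\,u(x)$. The operator $T$ in \eqref{frame} is then diagonal, with entries $s\,Au(e)$. These include the numbers $\sqrt{\gamma q(x)}\,u(x)$, which gives the lower bound for the essential norm. Finally,
$$\ip{Tv_{x,t,l}}{v_{x,t,l}}=\frac1{2M}\sum_{e,s}s\,Au(e)\big(b(e,x)+ts\,a(e,x)\big)=\frac{t\gamma}{M}\,\LL u(x).$$
Hence $|\tilde f|=\gamma|\LL u(x)|/B(x)\le|\LL u(x)|$ on $F_x$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Let $U\subset X$ be the ball of radius $R\ge2$ about $x$. Let $L_U$ and $G^U_\ep$ be the Laplacian and Green function of the induced subgraph. With $\theta=\nu/(\nu+\ep)$, we have
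$$(\ep+L)^{-1}=\frac1{\nu+\ep}\sum_{n\ge0}\theta^n(I-L/\nu)^n,$$
and likewise for $L_U$. Both $I-L/\nu$ and $I-L_U/\nu$ are stochastic matrices, and their $n$th powers have the same $(x,x)$ entry for $n\le R$. Consequently
$$G^U_\ep(x,x)\le G_\ep(x,x)+\theta^R/\ep .$$

Let $(\ep_k)$ be a sequence in $\{2^{-j}:j\ge0\}$ that takes each of these values infinitely often. By the last inequality and the definition of $G$, we can choose pairwise disjoint balls $U_k$ with centers $x_k$ such that
$$\frac1{\nu+1}\le g_k:=G^{U_k}_{\ep_k}(x_k,x_k)\le3G(\ep_k).$$
Here one fixes the radius first and then takes the center far enough away. The lower bound is proved as in \eqref{Green}.

Put $h_k=G^{U_k}_{\ep_k}(\cdot,x_k)/g_k$. The series shows that $h_k\ge0$. Since $(\ep_k+L_{U_k})h_k=\delta_{x_k}/g_k$, the maximum of $h_k$ can only be attained at $x_k$, so $h_k\le1$.

Let $Y$ consist of the edges of $X$ that have both ends in the same $U_k$, each with weight $1$. Let $q(x_k)=1/g_k$, with $q=0$ elsewhere. Proposition \ref{realize}, with $m=\nu$, provides a space $\HH$ of range one. The functions $u_k=(1-h_k/2)1_{U_k}$ have disjoint supports and satisfy
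$$0\le u_k\le1,\qquad \LL u_k=\frac{\ep_k}2h_k1_{U_k},\qquad \sqrt{q(x_k)}\,u_k(x_k)=\frac1{2\sqrt{g_k}}\gtrsim G(\ep_k)^{-1/2}.$$
Given $0<\ep\le1$, choose $j$ with $\ep/2<2^{-j}\le\ep$, and let $u$ be the sum of those $u_k$ for which $\ep_k=2^{-j}$. The corresponding symbol satisfies $\norm f_\infty\le1$ and $|\tilde f|\le\ep$. By \eqref{Green},
$$\norm{T_f}_\ess\gtrsim G(2^{-j})^{-1/2}\gtrsim G(\ep)^{-1/2}.$$
This proves (b).

If $X$ is recurrent at infinity, then (a) gives the Axler--Zheng property. If it is not, then $G$ is bounded. In that case let $u$ be the sum of the $u_k$ along a subsequence on which $\ep_k\to0$. Then $\LL u\to0$ at infinity, so $\tilde f\to0$, while $\norm{T_f}_\ess>0$. This proves (c).
\end{proof}

For the Euclidean theorem we still need an example at the critical exponent.

\begin{proof}[Proof of Theorem \ref{main-Euclid}]
Sufficiency and the upper bound are contained in Proposition \ref{Euclid}. A space of range one over $\Z^d$ satisfies \eqref{decay} for every $\beta$. Thus Theorem \ref{main} and \eqref{Zd} give failure for $d\ge3$ and sharpness of the rate for $d=2$. It remains to give a counterexample with $\beta=d$, which then serves for all $\beta\le d$.

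Take a real $\phi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ near the origin. Let $W$ be the unitary convolution operator on $\ell^2(\Z^d)$ with Fourier multiplier $\mu(\xi)=\exp(i\phi(\xi)\xi_1/|\xi|)$. We have $|\partial^\alpha\mu|\lesssim|\xi|^{-|\alpha|}$. In a smooth dyadic decomposition of $\mu-1$, the piece with $|\xi|\approx2^{-j}$ therefore has Fourier coefficients $O(2^{-jd}(1+2^{-j}|x|)^{-d-1})$. Summing over $j$ gives
$$|\ip{W\delta_x}{\delta_y}|\lesssim(1+|x-y|)^{-d}.$$
So the Parseval frame formed by the vectors $\delta_x/\sqrt2$ and $W\delta_x/\sqrt2$ defines a space that satisfies \eqref{diag} and \eqref{decay} with $\beta=d$.

For bounded $u$, give these two vectors the symbol values $u(x)$ and $-u(x)$. Then $T=\frac12(M_u-WM_uW^*)$ in \eqref{frame}. With $p_y=|\ip{W\delta_0}{\delta_y}|^2$, we have $\sum p_y=1$ and
\begin{equation}\label{slow}
|\tilde f|\le\sum_y(p_y+p_{-y})\,|u(x+y)-u(x)|\qquad\text{on }F_x .
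\end{equation}

For large $k$, the function $\mu$ is continuous at $(\pm1/k,0,\dots,0)$, with values $e^{\pm i}$. Put $E_k(x)=e^{2ix_1/k}$. By concentrating the Fourier transform near $(-1/k,0,\dots,0)$, we find finitely supported unit vectors $\psi_k$ with
$$\norm{W\psi_k-e^{-i}\psi_k}\to0,\qquad \norm{W(E_k\psi_k)-e^{i}E_k\psi_k}\to0 .$$
These norms do not change when $\psi_k$ is translated. We may therefore assume that the functions $\eta_k=(1-\operatorname{dist}(\cdot,\operatorname{supp}\psi_k)/k)_+$ have disjoint supports.

Let $u=\sum_k\eta_kE_k$. The $k$th term is finitely supported and $(3/k)$-Lipschitz, so $u(x+y)-u(x)\to0$ as $x\to\infty$ for each $y$. By \eqref{slow}, $\tilde f\to0$. On the other hand, the vectors $W\psi_k$ are orthonormal and
$$2\norm{TW\psi_k}=\norm{M_uW\psi_k-W(E_k\psi_k)}\to|e^{-i}-e^{i}|>0 .$$
Hence $T_f$ is not compact.
\end{proof}

The pointwise condition \eqref{decay} cannot be replaced by the weak localization conditions $\tau_0<\infty$ and $\tau(r)\to0$ of \cite{IMW}, even when $d\le2$. To see this, place for each $k\ge1$ a binary tree of depth $k$ on a block of consecutive lattice points of a line, listing its vertices by depth and keeping the blocks disjoint. Give weight $(2/3)^j$ to the edges between depths $j-1$ and $j$, and let $q$ be the indicator function of the roots. These edges have length at most $2^{j+1}$, so the space from Proposition \ref{realize} satisfies both conditions. Let $u=\sum_{i=0}^j(3/4)^i$ at depth $j$, and $u=0$ off the trees. Then $\LL u$ equals $2^{-k}$ at the leaves of the $k$th tree and vanishes at all other vertices. Thus $\tilde f\to0$ and $T_f$ is not compact.

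\section{Translation Invariant Case}\label{Invariant}

Both examples in Theorem \ref{main-invariant} come from a zero of the map $f\mapsto T_f$ on the spectral side, which becomes a double zero of $f\mapsto\tilde f$. We first reduce the theorem to a failure of uniqueness.

\begin{lm}\label{spread}
Suppose that $\HH$ has translation operators, and that some continuous $f_0$ vanishing at infinity satisfies $\tilde f_0\equiv0$ and $T_{f_0}\ne0$. Then there is a bounded $f$ such that $\tilde f\equiv0$ and $T_f$ is not compact.
\end{lm}

\begin{proof}
We use balls in the invariant metric. Choose $R_j\to\infty$ with $|f_0|\le2^{-j}$ off $D(0,R_j)$. Choose group elements $\gamma_j$ inductively so that the balls $D_j=\gamma_j^{-1}D(0,R_j)$ are disjoint and $\sum_{i<j}|f_0\circ\gamma_i|\le2^{-j}$ on $D_j$. The series $f=\sum_jf_0\circ\gamma_j$ converges boundedly, and $f\circ\gamma_j^{-1}\to f_0$ pointwise. The Berezin transform commutes with the group, so $\tilde f\equiv0$.

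Take $h\in\HH$ with $\int f_0|h|^2d\la\ne0$, and let $h_j=\theta_{\gamma_j}\cdot(h\circ\gamma_j)$. The norm of $h_j$ outside $D_j$ tends to zero, so $h_j\to0$ weakly. But $\ip{T_fh_j}{h_j}\to\int f_0|h|^2d\la\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-invariant} for $\D$]
Let $dA$ be normalized area measure, $d\la=(1-|z|^2)^{-2}dA$ and $\td=(1-|z|^2)^2\partial\bar\partial$. Let $\varphi_z(w)=(z-w)/(1-\bar zw)$. Then $U_zh=(h\circ\varphi_z)\varphi_z'$ is a self-adjoint unitary operator on $A^2=A^2(\D)$. With $g(w)=\sqrt2\,w$, define
$$Vh(z)=\ip{h}{U_zg}_{A^2}=\frac{(U_zh)'(0)}{\sqrt2}=\frac1{\sqrt2}\,\partial\big[(1-|z|^2)^2h(z)\big].$$
The images of the monomials are orthogonal in $L^2(\la)$, and
$$\norm{Vz^n}^2=\frac12\int_0^1t^{n-1}\big(n-(n+2)t\big)^2dt=\frac1{n+1}.$$
So $V$ is an isometry onto a space $\HH\subset L^2(\la)$, with $K_z=k_z=VU_zg$.

Since $\varphi_a\circ\varphi_z$ is a rotation followed by $\varphi_{\varphi_a(z)}$, we have $VU_ah=\theta_a\cdot(Vh\circ\varphi_a)$ with $\theta_a$ unimodular and independent of $h$. Rotations are treated in the same way, so $\HH$ has translation operators. Computing $Vg$ gives
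$$|K(z,w)|=(1-t)|1-3t|\le2(1-t),\qquad t=|\varphi_z(w)|^2 .$$
The corresponding quantity for $A^2$ is $1-t$.

Next we have the identity
$$2|Vh|^2=(\td+2)\big[(1-|z|^2)^2|h|^2\big].$$
Indeed, both sides equal $|h'(0)|^2$ at the origin, and both are composed with $\varphi_a$ when $h$ is replaced by $U_ah$. Suppose that $u$ is smooth, that $u$ and $\td u$ are bounded, and that $h$ is holomorphic near $\overline\D$. Apply Green's formula on $|z|<r$ to $u$ and $(r^2-|z|^2)^2|h|^2$. There are no boundary terms, and letting $r\to1$ gives
\begin{equation}\label{parts}
2\int_\D u\,|Vh|^2d\la=\int_\D(\td u+2u)\,|h|^2dA .
\end{equation}
Also $|g|^2dA=|V1|^2d\la$, and hence $|U_zg|^2dA=|VU_z1|^2d\la$. If $\td^2u$ is bounded as well, two applications of \eqref{parts} yield
\begin{equation}\label{square}
4\,\tilde u(z)=\int_\D\big((\td+2)^2u\big)\,|U_z1|^2dA .
\end{equation}

Now consider the spherical functions
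$$\Phi_s(z)=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{1-|z|^2}{|e^{i\vartheta}-z|^2}\Big)^sd\vartheta,\qquad \td\Phi_s=s(s-1)\Phi_s .$$
For $0<s<1$ they vanish at the boundary. This is because an arc of length $\delta$ about $z/|z|$ contributes at most $\delta^{1-s}$ by H\"older's inequality, while off that arc the integrand tends to zero uniformly. For $1/4\le\re s\le3/4$ we have $|\Phi_s|\le\Phi_{1/4}+\Phi_{3/4}$.

Let $s_0=(1+i\sqrt7)/2$, so that $s_0(s_0-1)=-2$, and put $f_0=\partial_s\Phi_s|_{s=s_0}$. By Cauchy's estimate, $f_0$ vanishes at the boundary. Differentiating the eigenvalue equation gives
$$(\td+2)f_0=(2s_0-1)\Phi_{s_0},\qquad(\td+2)^2f_0=0 .$$
By \eqref{square}, $\tilde f_0\equiv0$. If $T_{f_0}$ were zero, then \eqref{parts} and polarization would make $\Phi_{s_0}$ orthogonal in $L^2(dA)$ to all $z^j\bar z^k$. This is impossible, since $\Phi_{s_0}(0)=1$. Lemma \ref{spread} now applies.
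\end{proof}

\begin{proof}[Proof of Theorem \ref{main-invariant} for $\C^n$]
Let $\FF^2$ be the Fock space for the measure $\pi^{-n}e^{-|w|^2}dv$, and let $W_zh(w)=e^{w\cdot\bar z-|z|^2/2}h(w-z)$. We use the orthogonality relations \cite[Chapter 3]{Gr}
$$\pi^{-n}\int_{\C^n}\ip{h_1}{W_zg_1}\overline{\ip{h_2}{W_zg_2}}\,dv(z)=\ip{h_1}{h_2}\overline{\ip{g_1}{g_2}} .$$
Fix a unit vector $g$ and put $a(z)=\ip{W_zg}{g}$. The map $Vh(z)=\pi^{-n/2}\ip{h}{W_zg}$ is an isometry onto a space $\HH\subset L^2(\C^n)$ with translation operators. We have $k_z=VW_zg$ and $|\ip{k_z}{k_w}|=|a(z-w)|$. Since $W_zW_\xi=e^{-2i\im(z\cdot\bar\xi)}W_\xi W_z$, the orthogonality relations with $h_1=W_\xi h$, $g_1=W_\xi g$, $h_2=h$ and $g_2=g$ give
\begin{equation}\label{ambiguity}
\int_{\C^n}e^{2i\im(z\cdot\bar\xi)}|Vh(z)|^2dv(z)=\overline{a(\xi)}\ip{W_\xi h}{h}.
\end{equation}

First let $n=2$ and $g(w)=(1+w_1w_2)/\sqrt2$. Then
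$$a(\xi)=e^{-|\xi|^2/2}\ip{g(\cdot-\xi)}{g(\cdot+\xi)}=\tfrac12e^{-|\xi|^2/2}p(\xi),\qquad p(\xi)=1-|\xi|^2+|1+\xi_1\xi_2|^2 .$$
In particular $a$ is real and has Gaussian decay. Write $\xi_1=\sqrt2+x_1+iy_1$ and $\xi_2=x_2+iy_2$. Up to terms of order three and higher,
$$p=2\sqrt2\,(x_2-x_1)-x_1^2+2x_1x_2+x_2^2-y_1^2-2y_1y_2+y_2^2 .$$
On the tangent space $x_1=x_2$ the quadratic part is $2x_1^2-y_1^2-2y_1y_2+y_2^2$, which is nondegenerate. So near $(\sqrt2,0)$ the zero set of $a$ is a smooth hypersurface in $\R^4$ with nonzero Gaussian curvature, on which $\partial_{x_1}a<0$.

Let $\sigma\ne0$ be a positive measure with smooth compactly supported density on this piece of hypersurface. The Fourier transform of such a measure is $O(|z|^{-3/2})$; see \cite[Chapter VIII, \S3.1]{St}. Hence
$$f_0(z)=\int\partial_{x_1}\big(e^{2i\im(z\cdot\bar\xi)}\big)\,d\sigma(\xi)=O(|z|^{-1/2}).$$
If $Vh$ decreases rapidly, we may differentiate \eqref{ambiguity} and integrate against $\sigma$. As $a$ vanishes on the support of $\sigma$, this gives
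$$\int f_0|Vh|^2dv=\int\ip{W_\xi h}{h}\,\partial_{x_1}a(\xi)\,d\sigma(\xi).$$
For $h=W_zg$ we have $|\ip{W_\xi h}{h}|=|a(\xi)|$, so $\tilde f_0\equiv0$. For $h=1$ we have $\ip{W_\xi h}{h}=e^{-|\xi|^2/2}$, so $T_{f_0}\ne0$. Lemma \ref{spread} provides the required symbol $f$.

For $n>2$, use the same $g$ and $f$ as functions of the first two variables. The Toeplitz operator becomes $T_f\otimes I$, and its Berezin transform is still zero.
\end{proof}

\section{Planar Bergman Space Case}\label{Planar}

We now prove Theorem \ref{main-planar}. The idea is to remove discs that have very small capacity but are so numerous that they carry almost all the mass of each normalized kernel near the unit circle. In this section $B(p,r)$ is an open Euclidean disc. For $k\ge3$, put
$$M_k=2^{k^2},\qquad s_k=\frac{2^{-k}}{M_k},\qquad \ell_k=kM_k^2,\qquad r_k=\frac{s_k}{16}e^{-\ell_k},$$
so that $\ell_ks_k^2=k4^{-k}$. Let $A_k=\{2^{-k-1}<1-|w|<2^{-k}\}$, and let $\Lambda_k$ be the set of $p\in s_k(\Z+i\Z)$ with $B(p,s_k)\subset A_k$. The discs $B(p,s_k/2)$ are pairwise disjoint. Define
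$$\Om=\D\setminus\bigcup_{k\ge3}\bigcup_{p\in\Lambda_k}\overline{B(p,r_k)},\qquad S=\D\setminus\bigcup_{k\ge3}\bigcup_{p\in\Lambda_k}B(p,s_k/4).$$
We write $K$ and $k_z$ for the kernels of $A^2(\Om)$, and $K_\D$ for the kernel of $A^2(\D)$.

\begin{lm}\label{large}
As $z\to\partial\Om$, we have $k_z\to0$ weakly and $K_\D(z,z)/K(z,z)\to0$.
\end{lm}

\begin{proof}
It is enough to consider $z$ tending to a point of one boundary circle. Let $\phi(w)=w$ for the unit circle, and $\phi(w)=r_k/(w-p)$ for $\partial B(p,r_k)$. Then $|\phi|<1$ on $\Om$ and $|\phi(z)|\to1$. For $h\in A^2(\Om)$ and every $j$,
$$\limsup|\ip{h}{k_z}|=\limsup|\ip{\phi^jh}{k_z}|\le\norm{\phi^jh}.$$
The right side tends to zero as $j\to\infty$, so $k_z\to0$ weakly. Taking $h=1$ shows that $K(z,z)\to\infty$. This proves the second assertion at the small circles.

Now let $z\in\Om\cap\overline{A_k}$, and put
$$J=\{p\in\Lambda_k:|p-z|\le2^{-k}\},\qquad \Sigma=\sum_{p\in J}|z-p|^{-2}.$$
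For $t=2^js_k$ with $4\le j\le k^2-2$, the set $A_k\cap\{t/2<|w-z|<t\}$ contains a disc of radius $t/4$. Its center is found by moving a distance $3t/4$ radially from $z$ toward the farther boundary circle of $A_k$. This disc contains at least a constant times $(t/s_k)^2$ points of $J$. Summing over $j$ gives $\Sigma\gtrsim k^2s_k^{-2}$.

For $p,p'\in J$, let $I(p,p')=\int_\Om|w-p|^{-1}|w-p'|^{-1}dA(w)$. Then
$$I(p,p)\lesssim\log\frac2{r_k}\lesssim\ell_k,\qquad I(p,p')\lesssim\log\frac4{|p-p'|}\quad(p\ne p').$$
Writing $p'-p=s_kn$ with $n\in\Z+i\Z$, we obtain
$$\sum_{p'\in J}I(p,p')\lesssim\ell_k+\sum_{0<|n|\le2M_k}\Big(k+\log\frac{2M_k}{|n|}\Big)\lesssim\ell_k .$$
The function $h(w)=\sum_{p\in J}(\bar z-\bar p)^{-1}(w-p)^{-1}$ therefore satisfies $\norm h^2\lesssim\ell_k\Sigma$, by Schur's test, and $h(z)=\Sigma$. Hence
$$K(z,z)\ge\frac{|h(z)|^2}{\norm h^2}\gtrsim\frac{k^2}{\ell_ks_k^2}=k4^k .$$
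Since $K_\D(z,z)\lesssim4^k$, the lemma follows.
\end{proof}

The next proposition expresses the smallness of the holes. Let $P_\D$ be the Bergman projection of the disc, and extend functions on $S$ by zero.

\begin{prop}\label{holes}
There is a compact operator $R:L^2(S)\to L^2(\Om)$ such that, for every $\psi\in L^2(S)$, the function $\psi-P_\D\psi-R\psi$ is orthogonal to $A^2(\Om)$ in $L^2(\Om)$.
\end{prop}

\begin{proof}
Let $H_0^1$ denote the closure of the test functions in the Sobolev space $W^{1,2}$. On a bounded domain, $\norm{\nabla u}=2\norm{\partial u}$ for $u\in H^1_0$. Together with Weyl's lemma, this shows that the orthogonal complement of the Bergman space is $\partial H_0^1$. So, with $h=P_\D\psi$, there is a unique $u\in H_0^1(\D)$ such that $\psi-h=\partial u$. By Hardy's inequality,
\begin{equation}\label{hardy2}
\int_\D\Big(\frac{|u|^2}{(1-|w|)^2}+|h|^2\Big)dA\lesssim\norm\psi^2 .
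\end{equation}

For $p\in\Lambda_k$, let
$$\theta_p(w)=\min\Big\{1,\ \frac1{\ell_k}\log^+\frac{s_k}{8|w-p|}\Big\}.$$
This function equals $1$ on $B(p,2r_k)$ and vanishes off $B(p,s_k/8)$. It satisfies
$$\int|\nabla\theta_p|^2dA\lesssim\ell_k^{-1},\qquad\int\theta_p^2\,dA\lesssim s_k^2\ell_k^{-2}.$$
On $B(p,s_k/4)$ we have $\partial u=-h$, so $u$ is harmonic there. Define
$$R_p\psi=\partial(\theta_pu)=u\,\partial\theta_p-\theta_ph .$$
A bounded set of $\psi$ gives normal families of $u$ and $h$ on $B(p,s_k/4)$, so $R_p:L^2(S)\to L^2(\D)$ is compact. The mean value inequality gives
$$\norm{R_p\psi}^2\lesssim\int_{B(p,s_k/4)}\Big(\frac{|u|^2}{\ell_ks_k^2}+\frac{|h|^2}{\ell_k^2}\Big)dA\lesssim\frac1k\int_{B(p,s_k/4)}\Big(\frac{|u|^2}{(1-|w|)^2}+|h|^2\Big)dA .$$
The functions $R_p\psi$ have disjoint supports, and each $\Lambda_k$ is finite. By \eqref{hardy2}, the series $\sum_k\sum_{p\in\Lambda_k}R_p$ converges in operator norm. Let $R$ be its sum followed by restriction to $\Om$. Then $R$ is compact.

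It also follows that the series in $v=u-\sum_p\theta_pu$ converges in $H_0^1(\D)$, and $v$ vanishes near each removed disc. Let $\eta_j(w)=\min\{1,(j(1-|w|)-1)_+\}$. Then $\eta_jv$ has compact support in $\Om$, and $\eta_jv\to v$ in $H_0^1(\D)$ by Hardy's inequality. Hence $v\in H^1_0(\Om)$, and $\partial v=\psi-h-R\psi$ is orthogonal to $A^2(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-planar}]
Let $f=1_S$. For a unit vector $\psi\in L^2(S)$, Proposition \ref{holes} gives
$$\ip{\psi}{k_z}=\frac{P_\D\psi(z)}{K(z,z)^{1/2}}+\ip{\psi}{R^*k_z}.$$
Taking the supremum over $\psi$, we find that
$$\norm{T_fk_z}\le\norm{1_Sk_z}=\tilde f(z)^{1/2}\le\Big(\frac{K_\D(z,z)}{K(z,z)}\Big)^{1/2}+\norm{R^*k_z}.$$
By Lemma \ref{large} and the compactness of $R$, the right side tends to zero as $z\to\partial\Om$.

On the other hand, let $h\in A^2(\D)$. Since $|h|^2$ is subharmonic, its integral over $B(p,s_k/4)$ is at most a quarter of its integral over $B(p,s_k/2)$. Therefore
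$$\ip{T_fh}{h}=\int_S|h|^2dA\ge\frac34\int_\D|h|^2dA\ge\frac34\norm h_{A^2(\Om)}^2 .$$
Thus $T_f$ is bounded below on an infinite-dimensional subspace of $A^2(\Om)$, and it is not compact.
\end{proof}

\section{Concluding Remarks}\label{Remarks}

Theorems \ref{main-Euclid} and \ref{main} concern a single Toeplitz operator, and this restriction cannot be removed. Take $n=1$ and $g(w)=w$ in \eqref{ambiguity}, so that $a(\xi)=(1-|\xi|^2)e^{-|\xi|^2/2}$. For $f(z)=e^{i\im z}$ we get $V^*T_f^2V=a(1/2)^2W_1$. This is a nonzero multiple of a unitary operator, and its Berezin transform vanishes because $a(1)=0$; compare \cite{FH}. Thus in the plane localization suffices for Toeplitz operators, while further structure is needed for the algebra they generate.

Proposition \ref{Hardy} still gives information in higher dimensions. Let $d\ge3$, and assume \eqref{diag} and \eqref{decay} with $\beta>d$. By \eqref{Eeuclid}, the cutoff $\chi(w)=\min\{1,(2-|w-z|/r)_+\}$ has $\EE(\chi)\lesssim r^{d-2}$. So if $\tilde f\to0$, then
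$$\limsup_{z\to\infty}\int_{D(z,r)}\norm{T_fk_w}^2dw\lesssim\norm f_\infty^2\,r^{d-2},\qquad r\ge1 .$$
In this sense any failure of compactness is confined to codimension two at large scales, which accounts for the threshold in Theorem \ref{main-Euclid}.

Finally, Theorem \ref{main} classifies geometries. It does not decide which individual spaces over a transient geometry have the Axler--Zheng property, and the Bergman space and the example of Section \ref{Invariant} show that both outcomes occur on the disc. We also do not know a description of the planar domains whose Bergman spaces have the property. The holes in Section \ref{Planar} become arbitrarily dense in the hyperbolic metric of the disc, so domains with porous boundary are a natural case to consider next.

\end{document}
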